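\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\A{\mathbf A}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Lim{Lim}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\vol{vol}

\begin{document}
\title{The initial drift of a 2D droplet\\ by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cerf and Louhichi showed that, in the zero temperature 2D Ising model, the
locally averaged drift of a smooth droplet at time $0$ is its curvature times
an explicit function of the direction. We give a short proof. The average is
turned into a weight on the sites, and one summation by parts along the
interface reduces the problem to a count of edges. We also show that, for
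random droplets, the original statements need a condition on rare events.
\end{abstract}

\section*{Introduction}
A droplet surrounded by the opposite phase should move with a normal velocity
proportional to its curvature. On a lattice, the factor of proportionality
should depend on the direction. For the 2D Ising model at zero temperature,
Spohn \cite{Sp} found this factor by relating the interface to a zero range
process. Chayes, Schonmann and Swindle \cite{CSS} obtained a Lifshitz law from
the fact that the drift of the volume is a signed count of corners. Cerf and
Louhichi \cite{CL} localized this count and computed the drift at time $0$ near
a boundary point. The motion by curvature itself was later established by
Lacoin, Simenhaus and Toninelli \cite{LST1,LST2}. Their theorems do not contain
the initial drift, which depends on the microscopic arrangement of the corners.
We know of no proof of the result of \cite{CL} other than the original one.

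Here is that result. A smooth droplet is approximated on the lattice $\Z^2/N$,
and time is accelerated by $N^2$. Let $\A_N$ be the drift of the volume in a
ball of radius $r$ around a boundary point $s$, averaged over small
enlargements of the ball at the two places where the boundary leaves it. Let
$\theta$ be the direction of the tangent at $s$ and let $\xi$ be the curvature.
In the limit, $\A_N/2r$ equals
$$-\frac12|\cos2\theta|\,\xi\qquad\hbox{or}\qquad
-\frac{\xi}{2(|\cos\theta|+|\sin\theta|)^2}\,,$$
according to whether the approximation is deterministic or follows Spohn's
random initial condition. Both values are instances of a formula involving the
density of the corners.

The proof in \cite{CL} evaluates the drift for each enlargement, and averages
afterwards. We average first. This gives each site a weight $W$, and the drift
becomes
$$\A_N=\frac12\sum_{\rm edges}(\hbox{direction of the edge})\times
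(\hbox{increment of $W$}).$$
The weight varies only near two points, where it is almost affine, so it remains
to count edges there. Polygons, smooth curves and the points with a horizontal
or vertical tangent are handled together. For Spohn's initial condition, a
second summation by parts gives an exact formula for the expected drift. The
inductions on lattice paths, the Rosenthal inequality and most of the
trigonometry of \cite{CL} are no longer needed.

The ingredients are classical. The link between drift and corners comes from
\cite{CSS,CL}, and the confinement of the interface to a thin strip around a
tangent comes from \cite{CL}. Summation by parts against a test function is the
usual first step for gradient particle systems \cite{KL}, and Dagallier
\cite{Da} uses it on lattice contours. The shift of a geometric variable in
section~\ref{sspohn} is the standard change of variables for zero range
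measures \cite{KL}.

We prove the deterministic statement exactly as it is given in \cite{CL}. The
random statements, read literally, are false: an event of vanishing probability
can make the expected drift diverge. We prove them with such an event removed,
and we give conditions under which the removal is unnecessary. For Spohn's
initial condition, it suffices that the starting height be independent of the
increments. Two degenerate configurations must also be excluded from the general
formula. The counterexamples are in section~\ref{sex}, which the proofs do not
use. We quote \cite{CL} from its arXiv version.

\section{The model}
The process $(\sigma_t)_{t\geq0}$ takes its values in $\{-1,+1\}^{\Z^2}$. The
spin at $x$ flips at rate $c(x,\sigma)$. This rate is $1$ if at least three
neighbours of $x$ disagree with it, $1/2$ if exactly two do, and $0$ otherwise.

\section{Notation}
For $m\in\R^2$ put $\Lambda(m)=m+[-\frac1{2N},\frac1{2N})^2$. The \emph{box} of
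the site $x\in\Z^2$ is $\Lambda(x/N)$. The droplet ${\cal A}^\sigma_N$ is the
union of the plus boxes, and its boundary is the \emph{interface}. A box is
\emph{thin} if exactly two of its sides lie on the interface and these sides are
opposite. For ${\cal S}\subset\R^2$, the union of the boxes meeting ${\cal S}$
is denoted by ${\cal S}_N$. No argument below depends on which sides of the
boxes are closed, so we may use the symmetries of the lattice.

Let $\gamma$ be a polygon or a ${\cal C}_1$ Jordan curve, oriented
counterclockwise and bounding a compact set $\Omega$. Fix $s\in\gamma$. For
small $r$, the curve meets the boundary of the closed ball $B(s,r)$ at exactly
two points, $x_0$ before $s$ and $x_1$ after $s$, and it does so transversally.
Let $t_k$ be the oriented unit tangent at $x_k$, and let $\varphi_k$ be its
angle. The vectors $u_0=-t_0$ and $u_1=t_1$ point out of the ball; their angles
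are $\theta_0,\theta_1\in[0,2\pi]$. With
${\cal S}=B(s,r)\cup B(x_0,\alpha_0)\cup B(x_1,\alpha_1)$, the averaged drift is
$$\A_N=\A_N^{\sigma,\gamma}(s,r,\delta)=\frac1{\delta^2}\int_0^\delta\!\!\int_0^\delta
\frac{d}{dt}\bigg|_{t=0}\mathbb E_\sigma
\vol\big({\cal A}_N^{\sigma_{N^2t}}\cap{\cal S}_N\big)\,d\alpha_0\,d\alpha_1 .$$
Let $C_N(x_k,\delta)$ be the number of plus sites with exactly two minus
neighbours whose box has its centre in $(B(x_k,\delta))_N\setminus B(s,r)$.

We write $\Lim X=\ell$ when
$$\lim_{\delta\to0}\liminf_{N\to\infty}X=\lim_{\delta\to0}\limsup_{N\to\infty}X=\ell .$$
When $\gamma$ is of class ${\cal C}_2$, we denote by $\xi_\gamma(s)$ its
curvature at $s$ and by $\theta$ the angle of its tangent there.

\section{Results}
{\bf Deterministic initial condition.} A site is plus if and only if its box
meets $\Omega$.

\begin{pro}\label{pdet}
If $\gamma$ is of class ${\cal C}_2$, then for the deterministic initial
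condition
$$\lim_{r\to0}\frac1{2r}\Lim\A_N=-\frac12|\cos2\theta|\,\xi_\gamma(s).$$
\end{pro}

\noindent{\bf Spohn's initial condition.} Near $s$, the curve $\gamma$ is the
graph of a monotone differentiable function $f$ on $[a,b]$. In a fixed
neighbourhood of $s$, the interface is a random staircase, monotone in the same
sense as $f$, with the plus boxes on the side of $\Omega$. Let $\Phi_j$ be its
height in the column of abscissa $j/N\in[a,b]$. Under the law $\mu_N$, the
increments $\eta_j=N|\Phi_{j+1}-\Phi_j|$ are independent, and
$$\mu_N(\eta_j=l)=(1-q_j)q_j^{\,l}\quad(l\geq0),\qquad q_j=q(j/N),\qquad
q=\frac{|f'|}{1+|f'|}.$$
The starting height, that of the first column, tends to $f(a)$ in probability.

\begin{pro}\label{pspohn}
Let $\gamma$ be of class ${\cal C}_2$. If the starting height is independent of
the increments, then
$$\lim_{r\to0}\frac1{2r}\Lim\mu_N(\A_N)
=-\frac{\xi_\gamma(s)}{2(|\cos\theta|+|\sin\theta|)^2}.$$
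Without this independence, the same formula holds for $\mu_N(\A_N\one_{G_N})$,
for some events $G_N$ with $\mu_N(G_N)\to1$.
\end{pro}

\noindent{\bf General initial condition.} Let $V$ be a small rectangle
containing $B(s,r)$ in its interior, in which $\gamma$ consists of two arcs
$\gamma_0\ni x_0$ and $\gamma_1\ni x_1$ issued from $s$. Suppose that the
tangents of $\gamma_k$, oriented away from $s$, stay in a closed quadrant $Q_k$.
Let $\nu_N$ be laws under which the length of the interface in $V$ is bounded by
a constant. Suppose that there are numbers $\rho_N\to0$ and events $G_N$ with
$\nu_N(G_N)\to1$ on which the following hold.
\begin{itemize}
\item[(a)] The interface in $V$ is a simple path $\Gamma$ crossing $V$, with the
plus boxes on its left, and no box of $V$ is thin.
\item[(b)] $\Gamma$ consists of a piece $\Gamma_0$ followed by a piece
$\Gamma_1$. The piece $\Gamma_k$ is within Hausdorff distance $\rho_N$ of
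$\gamma_k$, and its edges, oriented away from the common vertex, point into
$Q_k$.
\item[(c)] If $x_k-s$ is parallel to an axis, then $\Gamma_k$ is straight in a
fixed neighbourhood of $x_k$.
\end{itemize}
Put $\kappa_k=\sgn(\tan\theta_k)$ and
$g(\theta,c)=\cos^2\theta+c\,(|\sin\theta|-|\cos\theta|)$. For
$c_0,c_1\geq0$ define
\begin{equation}\label{D}
{\cal D}=\frac{\kappa_1}2\,g(\theta_1,c_1)-\frac{\kappa_0}2\,g(\theta_0,c_0)
+\one_{\sin\theta_0\sin\theta_1>0}\,\sgn(\theta_1-\theta_0).
\end{equation}
When $u_k$ is parallel to an axis, $\theta_k$ is understood as a limit from the
interior of $Q_k$.

\begin{theo}\label{T}
Assume the general initial condition.
\begin{itemize}
\item[\rm(i)] If $\gamma$ is a polygon, $\delta$ is small and
$\lim_N\nu_N(C_N(x_k,\delta))/(N\delta)=c_k$ for $k=0,1$, then
$\lim_N\nu_N(\A_N\one_{G_N})={\cal D}$.
\item[\rm(ii)] If $\gamma$ is of class ${\cal C}_1$ and
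$\Lim\nu_N(C_N(x_k,\delta))/(N\delta)=c_k$ for $k=0,1$, then
$\Lim\nu_N(\A_N\one_{G_N})={\cal D}$.
\end{itemize}
The factor $\one_{G_N}$ can be dropped if the variables $\A_N$ are uniformly
integrable for each $\delta$, or if $\nu_N(G_N^c)=o(1/N)$.
\end{theo}

These are Theorems 1 and 2 of \cite{CL}, where the last term of (\ref{D}) is
split into two cases and the factor $\one_{G_N}$ is absent. By our theorem, the
conclusion without this factor holds exactly when the contribution of $G_N^c$ is
negligible. Section 4.1 of \cite{CL} takes for granted that the interface meets
${\cal S}_N$ in a single path, which makes the drift bounded.

The hypotheses printed in \cite{CL} are that $\gamma$ and the interface are
monotone in the same sense near $s$, and that the droplet converges there to
$\Omega$, in probability, for the Hausdorff distance. They imply (a) and (b) in
a small rectangle. Indeed, a monotone path has bounded length and no thin box.
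Each of its points is the apex of a plus quadrant and of a minus quadrant, so
with high probability it lies neither far outside $\Omega$ nor deep inside. The
path also passes near each point of $\gamma$, since both spins occur there. It
remains to cut it at a vertex closest to $s$. Conditions (a) and (b) also allow
the change of monotonicity at $s$ that is considered in the proofs of \cite{CL}.
Condition (c) concerns only a case in which $\tan\theta_k$ has no sign.

\section{Proofs}
Fix $r$ and take $\delta\leq\delta_0$, with $\delta_0$ small depending on $r$.
For $m\in\R^2$, let $W(m)$ be the proportion of the pairs
$(\alpha_0,\alpha_1)\in[0,\delta]^2$ for which $\Lambda(m)$ meets ${\cal S}$.
Let $D$ be the convex set of the $m$ such that $\Lambda(m)$ meets $B(s,r)$, and
let $d_k(m)$ be the distance from $x_k$ to $\Lambda(m)$. For large $N$,
$$W=1\ \hbox{ on }D,\qquad W=\max_{k=0,1}\,(1-d_k/\delta)_+\ \hbox{ outside }D.$$

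Suppose that (a) holds. Let $p_i$ be the successive vertices of $\Gamma$, and
put
$$v_i=p_i-p_{i-1},\qquad m_i=\frac{p_{i-1}+p_{i+1}}2,\qquad\hbox{so that}\quad
m_i-m_{i-1}=\frac{v_{i-1}+v_{i+1}}2 .$$
Let $\tau_i\in\Z$ be the direction of $v_i$, counted in quarter turns:
$\tau_{i+1}-\tau_i$ is $1$, $0$ or $-1$ according to whether $\Gamma$ turns
left, goes straight or turns right at $p_i$. An additive constant is free.

\begin{lemma}\label{lsum}
Under {\rm(a)},
$$\A_N=-\frac12\sum_i(\tau_{i+1}-\tau_i)\,W(m_i)
=\frac12\sum_i\tau_i\,\big(W(m_i)-W(m_{i-1})\big).$$
\end{lemma}
{\bf Proof of lemma \ref{lsum}.} A flip at $x$ changes the volume by
$-\sigma(x)/N^2$ and occurs at rate $N^2c(x,\sigma)$. Hence
$\A_N=-\sum_x\sigma(x)c(x,\sigma)W(x/N)$. A turn at $p_i$ goes around the box
centred at $m_i$, which is plus for a left turn and minus for a right turn. A
box with two adjacent sides on $\Gamma$, and no third one, has one turn and rate
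$1/2$. A box with three sides on $\Gamma$ has two turns and rate $1$. By (a),
all other boxes have no turn and rate $0$. This proves the first equality. The
second is a summation by parts, $W$ being zero at both ends of $\Gamma$.
\hfill$\Box$

\subsection{Evaluation of $\A_N$}
Let $\eps>0$ be small. Call $\delta\leq\delta_0$ \emph{admissible} if, for
$k=0,1$, the set $\gamma\cap B(x_k,3\delta)$ lies within $\eps^2\delta/2$ of the
tangent line at $x_k$. For a ${\cal C}_1$ curve, all sufficiently small $\delta$
are admissible. For a polygon, every $\delta\leq\delta_0$ is admissible, whatever
$\eps$. The estimates below hold for admissible $\delta$ and for
$N\geq N(\eps,\delta)$. The constants in $O(\cdot)$ do not depend on
$\eps,\delta,N$ or $\sigma$.

Let $I_k$ be the set of the indices $i$ such that $m_i\in B(x_k,2\delta)$ and
$0\leq u_k\cdot(m_i-x_k)\leq\delta$, and put
$$T_k=\frac1{4\delta}\sum_{i\in I_k}\tau_i\;t_k\cdot(v_{i-1}+v_{i+1}).$$

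\begin{lemma}\label{llin}
Suppose that {\rm(a)} holds and that $\Gamma$ is within Hausdorff distance
$\rho_N\to0$ of $\gamma\cap V$. Suppose also that, for some constant $K$,
\begin{itemize}
\item $|\tau_i|\leq K$ for all $i$;
\item a ball of radius $\rho\geq1/N$ contains $m_i$ for at most $KN\rho$ indices;
\item the sequence $(m_i)$ enters or leaves $D$ at most $K$ times.
\end{itemize}
Then $\A_N=T_0-T_1+O(\eps)$.
\end{lemma}
{\bf Proof of lemma \ref{llin}.} We use the last sum of lemma~\ref{lsum}.
Outside the two balls $B(x_k,2\delta)$, the path stays away from
$\partial B(s,r)$ and from $B(x_k,\delta)$, so the terms vanish. Inside
$B(x_k,2\delta)$, the segments $[m_{i-1},m_i]$ lie within $\eps^2\delta$ of the
tangent line. Call $i$ \emph{exceptional} if $m_i$ is within $2\eps\delta$ of
$x_k$ or of $x_k+\delta u_k$. If $i$ is not exceptional, then on the whole
segment the coordinate $z=u_k\cdot(m-x_k)/\delta$ lies in one of three ranges.
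By transversality, the segment lies in $D$ in the first range and outside $D$ in
the other two.
\begin{itemize}
\item If $z<-\eps$, then $W=1$.
\item If $\eps<z<1-\eps$, then $W=1-d_k/\delta$ and $\nabla d_k=u_k+O(\eps)$.
\item If $z>1+\eps$, then $W=0$.
\end{itemize}
Therefore, for such an index,
\begin{equation}\label{lin}
W(m_i)-W(m_{i-1})=-\one_{i\in I_k}\,\frac{u_k\cdot(v_{i-1}+v_{i+1})}{2\delta}
+O\Big(\frac\eps{N\delta}\Big).
\end{equation}
There are $O(N\delta)$ such indices, so these errors add up to $O(\eps)$.

There are $O(\eps N\delta)$ exceptional indices. For them, (\ref{lin}) holds
with an error $O(1/(N\delta))$, unless $(m_i)$ enters or leaves $D$ at $i$. This
happens at most $K$ times, and only within $2\eps\delta$ of $x_k$, where
$W=1-O(\eps)$. The total error is again $O(\eps)$. We multiply (\ref{lin}) by
$\tau_i/2$ and sum, recalling that $u_0=-t_0$ and $u_1=t_1$. \hfill$\Box$

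\begin{lemma}\label{lcount}
In the setting of lemma~\ref{llin}, suppose that the part of $\Gamma$ in
$B(x_k,2\delta)$ belongs to a subpath whose edges all point into one closed
quadrant containing $t_k$. Let $\kappa=1$ for the first or third quadrant, and
$\kappa=-1$ otherwise. On this subpath, $\tau_i$ equals some integer $n$ on the
vertical edges and $n-\kappa$ on the horizontal ones, and
$$T_k=\frac n2-\frac\kappa2\,g\Big(\theta_k,\frac{C_N(x_k,\delta)}{N\delta}\Big)+O(\eps).$$
\end{lemma}
{\bf Proof of lemma \ref{lcount}.} Since $t_k\cdot m_i$ is monotone, $I_k$ is an
interval, along which $\Gamma$ moves by $\delta(t_k+O(\eps))$. Hence the
constant $n$ contributes $n/2+O(\eps)$ to $T_k$, and $I_k$ contains
$H=N\delta(|\cos\theta_k|+O(\eps))$ horizontal edges. Left and right turns
alternate, and $C_N=C_N(x_k,\delta)$ counts the left turns in $I_k$, up to
exceptional indices. So there are $2C_N+O(\eps N\delta)$ turns.

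Each horizontal edge has two neighbours. Among these $2H$ neighbours, one per
turn is vertical and has $t_k\cdot v=|\sin\theta_k|/N$. The others have
$t_k\cdot v=|\cos\theta_k|/N$. The horizontal edges thus add to $T_k$ the amount
$$-\frac\kappa{4N\delta}\Big(2C_N|\sin\theta_k|+(2H-2C_N)|\cos\theta_k|\Big)+O(\eps),$$
which is the second term of the statement, up to $O(\eps)$. \hfill$\Box$

\subsection{End of the proof of theorem \ref{T}}
We work on $G_N$. The first two conditions of lemma~\ref{llin} hold because
$\Gamma$ has two monotone pieces. For the third, follow $\Gamma_k$ outwards near
$x_k$. If $x_k-s$ is interior to $Q_k$, every point of $\Lambda(m_i)$ moves away
from $s$, so $(m_i)$ leaves $D$ only once. Otherwise the path is straight by
(c), and the same holds because $D$ is convex.

Let $n_k$ be the value of $\tau$ on the vertical edges of $\Gamma_k$. If there
is no such edge, append one at the far end, pointing into $Q_k$.
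Lemmas~\ref{llin} and~\ref{lcount} give
\begin{equation}\label{path}
\A_N=\frac{\kappa_1}2\,g\Big(\theta_1,\frac{C_N(x_1,\delta)}{N\delta}\Big)
-\frac{\kappa_0}2\,g\Big(\theta_0,\frac{C_N(x_0,\delta)}{N\delta}\Big)
+\frac{n_0-n_1}2+O(\eps).
\end{equation}

The path is horizontal between the last vertical edge of $\Gamma_0$ and the
first one of $\Gamma_1$. If $\sin\theta_0\sin\theta_1<0$, these two edges are
travelled in the same direction, and $n_0=n_1$. Otherwise the path makes a
U-turn. Rotating by $\pi$ if necessary, we may suppose that both pieces rise
from their common vertex. As they do not meet again, they keep their left-right
order, which is that of $\gamma_0$ and $\gamma_1$. If $\theta_0<\theta_1$, the
path comes down on the right and turns right twice, so $n_0-n_1=2$. If
$\theta_0>\theta_1$, we get $-2$. Thus $(n_0-n_1)/2$ is the last term of
(\ref{D}).

The bound on the length of the interface gives $C_N=O(N)$ and $\A_N=O(N)$ almost
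surely. In particular $\nu_N(C_N\one_{G_N^c})=o(N)$. Since $g$ is affine in $c$,
we may integrate (\ref{path}) over $G_N$. Letting $N\to\infty$ and then
$\eps\to0$ proves (i). Letting $N\to\infty$, $\delta\to0$ and $\eps\to0$ proves
(ii). Under either condition of the last assertion,
$\nu_N(|\A_N|\one_{G_N^c})\to0$. \hfill$\Box$

\subsection{Proof of proposition \ref{pdet}}\label{sdet}
After a rotation by a multiple of $\pi/2$, we have $\Omega=\{x\leq F(y)\}$ near
$s$, with $F$ of class ${\cal C}_1$. Then $\varphi_k\in(0,\pi)$, and
$F'=\cot\varphi_k$ at $x_k$. Let $h_j$ be the index of the last plus box of row
$j$, and let $a_j=\frac12+N\sup F$, the supremum being taken over that row. We
have $a_j-1\leq h_j\leq a_j$. Consequently, with the extrema taken over rows $j$
and $j+1$,
\begin{equation}\label{rows}
\inf F'-1\leq h_{j+1}-h_j\leq\sup F'+1 .
\end{equation}
The interface goes upwards, with one vertical edge in each row and a horizontal
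run of signed length $(h_{j+1}-h_j)/N$ between consecutive rows. By
(\ref{rows}),
\begin{itemize}
\item where $|F'|<1$, the runs have at most one edge;
\item where $F'\neq0$, the runs all have the sign of $F'$, or are empty;
\item where $|F'|>1$, no run is empty.
\end{itemize}
In a small rectangle $V$, one of the first two cases holds throughout, so no box
is thin. We take $\tau=0$ on the vertical edges; then $\tau=-1$ on the rightward
edges and $\tau=1$ on the leftward ones. The runs have $O(1)$ edges, and
$\Gamma$ is within $O(1/N)$ of $\gamma$. By transversality, $(m_i)$ can enter or
leave $D$ only within $O(1/N)$ of $x_0$ or $x_1$. So lemma~\ref{llin} applies.

Suppose that $|\cot\varphi_k|<1$. Then $v_{i-1}+v_{i+1}=(0,2/N)$ for every
horizontal edge near $x_k$. Up to exceptional indices, $I_k$ is the stretch of
$\Gamma$ between the heights of $x_k$ and $x_k+\delta u_k$. Its horizontal
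displacement is $-\sum\tau_i/N=\delta(\cos\varphi_k+O(\eps))$, whence
$$T_k=-\tfrac12\sin\varphi_k\cos\varphi_k+O(\eps).$$

Suppose that $|\cot\varphi_k|\geq1$. Then lemma~\ref{lcount} applies with $n=0$
and $\kappa=\sgn(\cos\varphi_k)$. If the inequality is strict, there is one left
turn per row, so $C_N=N\delta(\sin\varphi_k+O(\eps))$. If it is an equality,
then $g=1/2$ whatever $C_N$. In both cases
$$T_k=-\tfrac12\sgn(\cos\varphi_k)+\tfrac12\sin\varphi_k\cos\varphi_k+O(\eps).$$

The two formulas say that
$T_k=\frac12\int_{\pi/2}^{\varphi_k}|\cos2\varphi|\,d\varphi+O(\eps)$. Therefore
$$\Lim\A_N=-\frac12\int_{\varphi_0}^{\varphi_1}|\cos2\varphi|\,d\varphi .$$
Finally, the curvature is the derivative of the tangent angle with respect to
arc length, and the arc from $x_0$ to $x_1$ has length $2r+o(r)$. Thus, as
$r\to0$,
\begin{equation}\label{curv}
\varphi_0,\varphi_1\to\theta,\qquad
\frac{\varphi_1-\varphi_0}{2r}\to\xi_\gamma(s),
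\end{equation}
and the proposition follows. \hfill$\Box$

\subsection{Proof of proposition \ref{pspohn}}\label{sspohn}
A reflection in a horizontal line leaves the statement unchanged. Exchanging the
two phases changes the signs of both the drift and the curvature. So we may
suppose that $f$ is nondecreasing and that $\Omega$ lies above its graph. The
mean of $\sum_{l<j}\eta_l/N$ is a Riemann sum for $f'$, and its variance is
$O(1/N)$. Hence $\Phi_j\to f(x)$ in probability whenever $j/N\to x$.

Let $W_j(y)=W(j/N,y+\frac1{2N})$ be the weight of the box of column $j$ that
rests on the height $y$. Each nonzero increment produces a left turn and a right
turn. By lemma~\ref{lsum}, $\A_N=\sum_jX_j$, where
$$X_j=\frac12\,\one_{\eta_j\geq1}
\Big(W_{j+1}\Big(\Phi_j+\frac{\eta_j-1}N\Big)-W_j(\Phi_j)\Big).$$
Suppose that the starting height is independent of the increments. Then $\eta_j$
is independent of $\Phi_j$. Moreover
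$\mu_N(\eta_j=l+1)=q_j\,\mu_N(\eta_j=l)$, so that
\begin{equation}\label{geo}
\mu_N(X_j\mid\Phi_j)=\frac{q_j}2\,
\mu_N\big(W_{j+1}(\Phi_{j+1})-W_j(\Phi_j)\mid\Phi_j\big).
\end{equation}
Summing by parts, we obtain the exact formula
$$\mu_N(\A_N)=-\frac12\sum_j(q_j-q_{j-1})\,\mu_N\big(W_j(\Phi_j)\big).$$
Let $w$ equal $1$ on $B(s,r)$ and $\max_k(1-|m-x_k|/\delta)_+$ at the other
points $m$. If $m_N$ tends to a point of $\gamma$, then $W(m_N)$ tends to the
value of $w$ at that point. Since $0\leq W\leq1$ and $q$ is of class
${\cal C}_1$, dominated convergence gives
$$\lim_{N\to\infty}\mu_N(\A_N)=-\frac12\int_a^bq'(x)\,w(x,f(x))\,dx .$$
As $\delta\to0$, $w$ decreases to the indicator of $B(s,r)$. In terms of the
tangent angle, $q=\sin\varphi/(\sin\varphi+\cos\varphi)$. Hence
\begin{equation}\label{sp}
\Lim\mu_N(\A_N)=-\frac12\Big[\frac{\sin\varphi}{\sin\varphi+\cos\varphi}\Big]_{\varphi_0}^{\varphi_1}
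=-\int_{\varphi_0}^{\varphi_1}\frac{d\varphi}{2(\sin\varphi+\cos\varphi)^2},
\end{equation}
and (\ref{curv}) proves the first assertion.

For the second assertion we apply theorem~\ref{T}. By monotonicity, the
convergence of $\Phi$ to $f$ is uniform, in probability, which gives (a) and
(b). Condition (c) holds for small $r$, because $\eta_j=0$ where $f'=0$. Up to
exceptional indices, $C_N(x_k,\delta)$ counts the nonzero increments in
$N\delta\cos\varphi_k+O(1)$ columns next to $x_k$. Therefore
$$c_k=\frac{\cos\varphi_k\sin\varphi_k}{\sin\varphi_k+\cos\varphi_k},\qquad
g(\theta_k,c_k)=1-\frac{\sin\varphi_k}{\sin\varphi_k+\cos\varphi_k}.$$
Here $\kappa_0=\kappa_1=1$ and there is no U-turn, so ${\cal D}$ equals the
right-hand side of (\ref{sp}). \hfill$\Box$

\subsection{Necessity of the restrictions}\label{sex}
We describe counterexamples for a given $r$ and small $\delta$. To defeat a
sequence of radii tending to $0$, let the radius used at step $N$ take each
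value of the sequence infinitely often.

In the first two examples, $s=0$, $f(x)=x$, and $\Omega$ lies above the graph.
Let $\Pi$ be the part of the boundary of $(B(0,r))_N$ that follows the lower
right quarter of the circle, between the slopes $1/4$ and $3/4$. As in
section~\ref{sdet}, $\Pi$ is a staircase whose increments are $0$ or $1$, and
any $\ell$ consecutive increments include at least $\ell/4-1$ ones. When the
interface runs along $\Pi$, each of these ones contributes $-1/2$ to $\A_N$,
because its plus box has weight $1$ and its minus box has weight $0$.

\medskip\noindent{\bf The event $G_N$ in theorem \ref{T}.} With probability
$N^{-1/2}$, take for interface $\Pi$, prolonged horizontally at both ends.
Otherwise take the deterministic initial condition. All the hypotheses of
Theorems 1 and 2 of \cite{CL} hold, but $\nu_N(\A_N)\to-\infty$.

\medskip\noindent{\bf The independence in proposition \ref{pspohn}.} Here
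$q_j=1/2$. Cut $\Pi$ into blocks of $\ell=\lfloor\frac14\ln N\rfloor$
increments. The $\eta_j$ match a given block with a probability between
$4^{-\ell}$ and $2^{-\ell}$. So we can retain a family of blocks whose matching
probabilities have a sum $P\sim\ell^{-1/4}$. Toss an independent coin that gives
heads with probability $\ell^{-1/4}$.
\begin{itemize}
\item On tails, start from a deterministic height tending to $f(a)$. The mean
drift is $0$.
\item On heads, if no retained block is matched, start above ${\cal S}$. The
drift is $0$.
\item On heads, if $J$ is the last retained block that is matched, choose the
starting height so that the interface runs along $\Pi$ in $J$.
\end{itemize}
The hypotheses of Proposition 2 of \cite{CL} hold. The third case has
probability $\sim\ell^{-1/2}$. Condition on this case and on $J$. The block $J$
contributes at most $1-\ell/8$. To its left the increments keep their law, and
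(\ref{geo}), read from right to left, telescopes to $O(1)$. To its right,
(\ref{geo}) telescopes as well, except that the retained blocks are conditioned
not to match. For a block of matching probability $p$, this changes the mean by
$O(\ell p)$, since each term is bounded. The conditional mean of $\A_N$ is thus
at most $-\ell/8+O(\ell P)$, and $\mu_N(\A_N)\to-\infty$.

\medskip\noindent{\bf Condition (c).} Let $\gamma$ be horizontal near $s=0$,
with $\Omega$ above it. Let the interface be horizontal, except that it climbs
from the height $-N^{-1/4}$ to $x_1$ along the boundary of $(B(0,r))_N$. Its
number of nonzero increments is of order $N^{1/2}$. Each has a nonpositive
contribution, and a fixed proportion of them contribute less than
$-N^{-1/4}/(8\delta)$. So $\A_N\to-\infty$, although $c_0=c_1=0$.

\medskip\noindent{\bf Thin boxes.} Let $s$ be the top of a disc. Adding at $s$ a
column of $\lfloor\sqrt N\rfloor$ plus boxes preserves (b) and (c), and changes
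$\A_N$ by $-\sqrt N/2+O(1)$.

\end{document}
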